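\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathcal{E}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title[Majorana representations of $5A$-pure type]{On Majorana representations of $5A$-pure type and an extremal example of central charge $20$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite closed set of Majorana axes, any two of which generate a $5A$-algebra, has at most $625$ elements, and that this bound is sharp. The Miyamoto group has the shape $5^n{:}2$ with $n\le 4$, except possibly when there are $625$ axes generated by three of them. We realize $5^4{:}2$ by Ising vectors in a moonshine type vertex operator algebra of central charge $20$, inside the lattice VOA of an overlattice of $A_4^5$. This example cannot be obtained from a subgroup of $E_8$ by the usual construction.
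\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real vertex operator algebra (VOA) with $V_0=\R\mathbf 1$, $V_1=0$ and a positive definite invariant form. Each Ising vector $e\in V_2$ defines an involution $\tau_e$ of $V$ \cite{Mi1}. By Sakuma's theorem \cite{Sa}, two Ising vectors generate one of nine Griess algebras, labelled $1A,2A,\dots,6A$ after conjugacy classes of the Monster. All nine had been constructed from the affine $E_8$ diagram in \cite{LYY}. Ivanov \cite{Iv} turned the properties used by Sakuma into the axioms of a Majorana algebra. The basic problem of the subject is to decide which groups the involutions $\tau_e$ can generate.

A natural first case is that of \emph{pure type}, where all pairs of axes generate the same algebra. Chen and Lam \cite{CL} treated the group $3^2{:}2$ in $3C$-pure type and realized it in $V_{E_8^3}$. The type $5A$ is harder for two reasons. The $5A$-algebra is not spanned by its axes, so the products of axes do not close. There is also no analogue of the theory of $3$-transposition groups: if $K$ is any group of exponent $5$, any two conjugates of the transposition in $K\wr S_2$ have a product of order $1$ or $5$. The work closest to ours is the study of minimal $3$-generated algebras \cite{MSW,Mc}, which concerns three axes at a time. For the group theory see also \cite{Go}.

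In this article we place no restriction on the number of generators.

\begin{thm}\label{main}
Let $X$ be a finite $5A$-pure set of axes in a Majorana algebra, with $|X|>1$, and let $G$ be its Miyamoto group.
\begin{enumerate}
\item $|X|=5^n$ with $n\le 4$.
\item $X$ is an affine space over $\F_5$ and $G\cong 5^n{:}2$, except possibly when $n=4$ and $X$ is generated by three axes.
\item For $n=1,2,3,4$, the group $5^n{:}2$ is realized by a $5A$-pure set of Ising vectors generating a moonshine type VOA with a positive definite form. The central charges are $16/7$, $8$, $16$ and $20$.
\end{enumerate}
\end{thm}

Finiteness is automatic in a finite dimensional algebra, and hence in a VOA. The bound also applies to Majorana algebras that are not of pure type: whenever a Miyamoto involution $t$ normalizes a finite $5$-group $P$ of automorphisms, $|P:C_P(t)|\le 5^4$ (Corollary \ref{sylow}).

The value $625$ is unexpected. A subgroup of $E_8$ yields at most $125$ Ising vectors of $5A$-pure type (Remark \ref{E8}). The Norton inequality allows one further step, and becomes an equality there. Equality forces the Virasoro element to split into five orthogonal pieces of central charge $4$, which leads to the lattice $A_4^5$.

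Two questions are left open. We neither exclude nor construct the non-affine exception in (2), and we say nothing about infinite $5A$-pure sets.

The article is organized as follows. Section 2 reviews Majorana algebras and the $5A$-algebra. In Section 3, we prove (1) by averaging the axes over the fibres of a map $X\to\F_5$. In Section 4, we rule out the non-affine geometry with $125$ points and deduce (2). Section 5 contains the construction for (3).

\section{Preliminary}

\begin{df}[\cite{Iv}]
Let $A$ be a commutative real algebra with a positive definite inner product such that
\[
(uv,w)=(u,vw)\quad\text{and}\quad (uu,vv)\ge (uv,uv)
\]
for all $u,v,w\in A$. The second condition is the \emph{Norton inequality}. An idempotent $a$ of length $1$ is an \emph{axis} if the following hold.
\begin{enumerate}
\item $A=\R a\oplus A_0(a)\oplus A_{1/4}(a)\oplus A_{1/32}(a)$, where $A_\mu(a)$ is the $\mu$-eigenspace of multiplication by $a$.
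\item The map $\tau_a$ which negates $A_{1/32}(a)$ and fixes the other summands is an automorphism of $A$.
\item The map which negates $A_{1/4}(a)$ and fixes $\R a\oplus A_0(a)$ is an automorphism of $A^{\tau_a}$.
\end{enumerate}
We call $A$ a \emph{Majorana algebra} if it is generated by axes. Automorphisms are understood to preserve the inner product.
\end{df}

\begin{rem}\label{voa}
Let $V$ be as in the introduction, with invariant form $(\cdot\,|\,\cdot)$. The Griess algebra $V_2$, with inner product $16(\cdot\,|\,\cdot)$, satisfies both conditions, and $e/2$ is an axis for every Ising vector $e$ \cite{Mi1,Iv}. Two Ising vectors $e,f$ generate the $5A$-algebra if and only if $(e|f)=3/2^9$ \cite{Sa}.
\end{rem}

\begin{df}
A set $X$ of axes is \emph{closed} if $\tau_aX=X$ for all $a\in X$. It is \emph{$5A$-pure} if it is closed and any two of its elements generate a $5A$-algebra. Its \emph{Miyamoto group} is the group of permutations of $X$ generated by the $\tau_a$, $a\in X$. We say that $X$ is \emph{affine} if it can be identified with a vector space over $\F_5$ so that $\tau_ab=2a-b$.
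\end{df}

\subsection{$5A$-algebra}

\begin{nota}
Let $\chi$ be the quadratic character of $\F_5$, with $\chi(0)=0$. To clear denominators we put
\[
u\circ v=128\,uv,\qquad \la u,v\ra=\tfrac{128}{125}(u,v),\qquad \|u\|^2=\la u,u\ra .
\]
\end{nota}

The next lemma restates the table of the $5A$-algebra in \cite{IPSS}, with $W_{ab}=128w_\rho$.

\begin{lem}\label{5A}
Let $a=a_0$ and $b=a_1$ generate a $5A$-algebra. It has a basis consisting of axes $a_j$, $j\in\F_5$, and a vector $W_{ab}$. Put
\[
\Sigma_{ab}=\sum_j a_j,\qquad D_{ab}=\sum_j\chi(j)a_j .
\]
Then $\tau_{a_i}a_j=a_{2i-j}$, $\la a_i,a_j\ra=\delta_{ij}+\frac3{125}$ and $\la W_{ab},a_j\ra=0$. For $i\ne j$,
\[
a_i\circ a_j=4a_i+4a_j-\Sigma_{ab}+W_{a_ia_j},\qquad W_{a_ia_j}=\chi(j-i)W_{ab}.
\]
Moreover, $W_{ab}+D_{ab}\in A_{1/4}(a)$, while $W_{ab}-7D_{ab}$ and $\Sigma_{ab}-\frac{35}{32}a$ lie in $A_0(a)$.
\end{lem}

From now on $X$ is $5A$-pure. We call the set $\{a_j\}$ the \emph{line} through $a$ and $b$. The Gram matrix of any finite subset of $X$ is nonsingular, so $X$ is finite when $\dim A<\infty$. Summing the product formula over the lines through $a$, we obtain
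\begin{equation}\label{sum}
a\circ\sum_{b\in Y}b=(3|Y|+125)\,a
\end{equation}
for every finite closed subset $Y$ of $X$ containing $a$.

The following relations come from the orthogonality of eigenspaces, as is usual in Majorana theory \cite{IPSS}.

\begin{lem}\label{rel}
Let $\ell,m,n$ be distinct lines through $a$, and let $c\in m\setminus\{a\}$.
\begin{enumerate}
\item $\la W_{ab},W_{ac}\ra=24\la W_{ab},c\ra$ for $b\in\ell\setminus\{a\}$.
\item $\sum_{b,d}\la W_{ac}+D_{ac},\,W_{bd}-\Sigma_{bd}\ra=0$, where $b$ runs over $\ell\setminus\{a\}$ and $d$ over $n\setminus\{a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $T(a,b,c)=\la W_{ab},c\ra=\la a\circ b,c\ra-\frac9{125}$ is symmetric in $a,b,c$. Hence
\[
\la W_{ab},D_{ac}\ra=\la D_{ab},W_{ac}\ra=4T(a,b,c).
\]
Also $\la D_{ab},D_{ac}\ra=0$. Now expand $\la W_{ab}-7D_{ab},W_{ac}+D_{ac}\ra=0$.

(2) The vectors $\sum b$ and $\sum d$ lie in the subalgebra $\R a\oplus A_0(a)$. So they and their product are orthogonal to $W_{ac}+D_{ac}$. Expand the product by Lemma \ref{5A}.
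\end{proof}

\section{Algebras generated by axes of $5A$-pure type}

In this section and the next, $X$ is finite with $|X|>1$, and $G$ is its Miyamoto group. Fix $a\in X$ and put $t=\tau_a$. Since $\tau_b$ fixes only $b$, we may identify $X$ with a conjugacy class of involutions of $G$. Any two of them have a product of order $5$.

\begin{lem}\label{group}
We have $G=P{:}\la t\ra$ for a $5$-group $P$ which is transitive on $X$. The map $b\mapsto\tau_bt$ is a bijection from $X$ onto
\[
I=\{g\in P\mid tgt=g^{-1}\},
\]
and it turns $\tau_bc$ into the operation $(g,h)\mapsto gh^{-1}g$. The group $P/P'$ is elementary abelian, nontrivial and inverted by $t$.
\end{lem}

\begin{proof}
The involution $t$ commutes with none of its other conjugates. By Glauberman's $Z^*$-theorem \cite{Gl}, $G=O{:}\la t\ra$ with $|O|$ odd. For each prime $p$, choose a $t$-invariant Sylow $p$-subgroup of $O$. If $t$ does not centralize it, then $t$ inverts an element $g\ne1$ of it. Then $gt$ is conjugate to $t$, so $p=5$. Therefore $|X|=|O:C_O(t)|$ is a power of $5$, and a $t$-invariant Sylow $5$-subgroup $P$ is transitive on $X$. All $\tau_b$ lie in $Pt$, so $O=P$.

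The involutions in $Pt$ are the elements of $It$, and they are all conjugate. Finally, $P$ is generated by $I$, whose nontrivial elements have order $5$.
\end{proof}

\begin{nota}
By Lemma \ref{group}, there is a surjection $\pi:X\to\F_5$ with
\[
\pi(\tau_bc)=2\pi(b)-\pi(c).
\]
For any such map, the fibres $X_i$ are closed and have the same size $f=|X|/5$. Set
\[
x_i=\frac1f\sum_{b\in X_i}b,\qquad \xi=\sum_i x_i,\qquad W_\pi=\frac1{f^2}\sum_{b\in X_0,\ c\in X_1}W_{bc}.
\]
\end{nota}

\begin{prop}\label{norton}
We have $f^2\|W_\pi\|^2\le 125-f$.
\end{prop}

\begin{proof}
A line which is not contained in a fibre meets each fibre once. By Lemma \ref{5A} and \eqref{sum},
\begin{equation}\label{coarse}
x_i\circ x_i=\Bigl(3+\frac{125}f\Bigr)x_i,\qquad
x_i\circ x_j=4x_i+4x_j-\xi+\chi(j-i)W_\pi\quad(i\neq j).
\end{equation}
Also $\la x_i,x_j\ra=\delta_{ij}/f+3/125$. Comparing the two sides of $\la x_i\circ x_j,x_i\ra=\la x_j,x_i\circ x_i\ra$ gives $\la W_\pi,x_i\ra=0$.

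Put $\kappa=125/f-5$. If $\sum u_i=\sum v_i=0$, then \eqref{coarse} gives
\[
\sum_i u_ix_i\circ\sum_j v_jx_j=\kappa\sum_i u_iv_ix_i+\Bigl(\sum_i u_iv_i\Bigr)\xi+\Bigl(\sum_{i,j}\chi(j-i)u_iv_j\Bigr)W_\pi .
\]
Take $u=\sum_j\cos(2j\vartheta)x_j$ and $v=\sum_j\cos(j\vartheta)x_j$, where $\vartheta=72^\circ$. The quadratic Gauss sum modulo $5$ equals $\sqrt5$, so
\begin{align*}
2\,u\circ u&=\tfrac{125}f\,\xi+\kappa v-5\sqrt5\,W_\pi,\\
2\,v\circ v&=\tfrac{125}f\,\xi+\kappa u+5\sqrt5\,W_\pi,\\
2\,u\circ v&=\kappa(u+v).
\end{align*}
The vectors $\xi,u,v,W_\pi$ are mutually orthogonal, with $\|\xi\|^2=\frac5f+\frac35$ and $\|u\|^2=\|v\|^2=\frac5{2f}$. The Norton inequality therefore gives
\[
125\|W_\pi\|^2\le\frac{125^2}{f^2}\Bigl(\frac5f+\frac35\Bigr)-\frac{5\kappa^2}f=\frac{125(125-f)}{f^2}.\qedhere
\]
\end{proof}

Thus $f\le125$, and Theorem \ref{main}\,(1) follows.

\begin{rem}
If $|X|=625$, then $W_\pi=0$ for every $\pi$. By \eqref{coarse}, the five vectors $8(\xi-4x_i)$ are then idempotents with pairwise product zero. In a VOA they correspond to five orthogonal Virasoro vectors of central charge $4$.
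\end{rem}

\begin{cor}\label{sylow}
Let $a$ be an axis of any Majorana algebra, and let $Q$ be a finite $5$-group of automorphisms normalized by $\tau_a$. Then $|Q:C_Q(\tau_a)|\le5^4$.
\end{cor}

\begin{proof}
We may assume that $\tau_a$ does not centralize $Q$. The orbit $Y=Qa$ is closed, and $\tau_b\tau_c\in Q$ for $b,c\in Y$. By Sakuma's theorem for Majorana algebras \cite{IPSS}, either $\tau_b=\tau_c$ or the pair has type $5A$. If $\tau_b=\tau_c$, choose $d\in Y$ with $\tau_d\ne\tau_b$. Then $b=(\tau_b\tau_d)^3d=c$ by Lemma \ref{5A}. Hence $Y$ is $5A$-pure, and $|Y|=|Q:C_Q(\tau_a)|$.
\end{proof}

\section{The non-affine geometry with $125$ points}

If $P$ is abelian, then $X$ is affine and $G\cong5^n{:}2$. We now describe the smallest other possibility and show that it does not occur.

\begin{lem}\label{coord}
Suppose that $P$ is not abelian. Then $|X|\ge125$. If $|X|=125$, then $X$ can be identified with $\F_5^3=\{(x,y,z)\}$ so that
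\begin{equation}\label{tau}
\tau_bd=2b-d+\bigl(0,\,0,\,-2\det(b,d)(x_b-x_d)\bigr),
\end{equation}
where $\det(b,d)=x_by_d-x_dy_b$.
\end{lem}

\begin{proof}
Let $\gamma_i$ be the lower central series of $P$. The involution $t$ acts on $\gamma_i/\gamma_{i+1}$ as $(-1)^i$, so
\[
|X|=\prod_{i\text{ odd}}|\gamma_i/\gamma_{i+1}|.
\]
A central element of $P$ which commutes with $t$ acts trivially on $X$. Hence the class of $P$ is odd, and $|X|\ge25\cdot5$.

If equality holds, then $P$ has class $3$ and its lower central factors have orders $25,5,5$. By the Lazard correspondence \cite{Kh}, $P$ is the group of a Lie ring, and $I\cong\F_5^3$ is the $(-1)$-eigenspace of $t$. The Baker--Campbell--Hausdorff formula gives
\[
\tau_bd=2b-d+\tfrac16[b-d,[b,d]].
\]
The last term lies in $\gamma_3$. It equals $\det(b,d)$ times a nonzero linear form in the image of $b-d$ in $P/P'$. Take this form as the coordinate $x$, and rescale the coordinate $z$ on $\gamma_3$.
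\end{proof}

\begin{nota}
Assume \eqref{tau}. The line through $b$ and $d$ consists of the points
\begin{equation}\label{line}
b+s(d-b)+\bigl(0,\,0,\,s(s-1)\det(b,d)(x_d-x_b)\bigr),\qquad s\in\F_5 .
\end{equation}
The \emph{projection} of a line is its image in the $(x,y)$-plane. We call a line $k$ \emph{regular} if $x$ is not constant on it. In that case we write $W_k=W_{bd}$, where $b,d\in k$ and $x_d-x_b=1$.

Let $\Gamma$ be the group generated by the maps sending $(x,y,z)$ to
\begin{align*}
&(x+r,\ y,\ z+rxy), &&(x,\ y+r,\ z-rx^2),\\
&(x,\ y,\ z+px+qy+r), &&(\lambda x,\ \mu y+\nu x,\ \lambda^2\mu z),\quad \lambda\mu\ne0 .
\end{align*}
These maps preserve \eqref{tau}. They need not extend to the algebra. Each $g\in\Gamma$ multiplies differences of $x$-coordinates by a constant $\lambda(g)$. For regular lines $k,m$ and a point $c$, put
\begin{align*}
\bar T(k,c)&=\frac1{|\Gamma|}\sum_{g\in\Gamma}\chi(\lambda(g))\la W_{gk},gc\ra,\\
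\bar S(m,k)&=\frac1{|\Gamma|}\sum_{g\in\Gamma}\la W_{gm},W_{gk}\ra .
\end{align*}
\end{nota}

\begin{lem}\label{orbits}
Let $m$ and $k$ be regular lines with distinct projections.
\begin{enumerate}
\item $\bar T(k,c)=0$ for all $c$. If $m$ meets $k$, then $\bar S(m,k)=0$.
\item $\bar S(m,k)$ takes a single value $S_1$ on the pairs of disjoint lines whose projections meet.
\item $\bar S(m,k)$ takes a single value $S_2$ on the pairs whose projections are parallel.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Gamma$ is transitive on points, and lines through the origin are straight by \eqref{line}. So $\Gamma$ can move any regular line to the $x$-axis, with a prescribed point of it going to the origin.

(1) We may assume that $k$ is the $x$-axis and $c=(0,y,z)$. If $y\neq0$, we may also assume $z=0$, using the parameter $q$. Then $(2x,y,4z)$ fixes $k$ and $c$. If $y=0$, then $(2x,-y,z)$ does so. Both maps have $\chi(\lambda)=-1$, so $\bar T(k,c)=0$. The second assertion follows from Lemma \ref{rel}\,(1).

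(2) We may assume that $m$ is the $x$-axis and, using $q$, that $k=\{(s,Bs,\Delta)\}$ with $B\Delta\ne0$. The diagonal maps send $(B,\Delta)$ to $(\mu B/\lambda,\lambda^2\mu\Delta)$. This action is transitive on $(\F_5^\times)^2$.

(3) We may assume that $m$ is the $x$-axis and $k=\{(s,y_0,z_0+\sigma s-y_0s^2)\}$ with $y_0\ne0$. The first generator preserves $m$ and replaces $\sigma$ by $\sigma+3ry_0$, so we can make $\sigma=0$. We then make $z_0=0$ using $q$, and $y_0=1$ using $\mu$.
\end{proof}

\begin{lem}\label{S1}
$S_1=-1$.
\end{lem}

\begin{proof}
Take $a=(0,0,0)$, $c=(1,0,1)$ and
\[
\ell=\{(0,s,0)\},\qquad m=\{(s,0,s)\},\qquad n=\{(s,s,0)\}.
\]
For $r,j\in\F_5^\times$, let $k_{r,j}$ be the line through $b=(0,rj,0)$ and $d=(j,j,0)$. It is regular, and $W_{bd}=\chi(j)W_{k_{r,j}}$. Apply Lemma \ref{rel}\,(2) to all images of this configuration under $\Gamma$, and average. The terms involving $\bar T$ vanish, which leaves
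\begin{equation}\label{key}
\sum_{r,j}\chi(j)\bar S(m,k_{r,j})=\sum_{r,j}\ \sum_{p\in m\cap k_{r,j}}\chi(x_p).
\end{equation}

For $r=1$ the projections are parallel, and these terms contribute $S_2\sum_j\chi(j)=0$. For $r=2,3,4$, formula \eqref{line} shows that $k_{r,j}$ meets the plane $y=0$ in
\[
(2j,0,j^3),\qquad(4j,0,4j^3),\qquad(3j,0,j^3),
\]
respectively. This point lies on $m$ only for $r=3$ and $j=\pm1$. Hence \eqref{key} reads $-2S_1=2$.
\end{proof}

\begin{thm}\label{aff}
If $|X|\le125$, then $X$ is affine.
\end{thm}

\begin{proof}
Otherwise we are in the situation of Lemma \ref{coord}. Put $u_\sigma=(1,\sigma)$ for $\sigma\in\F_5$, and $u_\infty=(0,1)$. Let $\Xi_\sigma$ be the average of the $W_{bd}$ over all pairs such that $d-b$ projects to $u_\sigma$.

The set of ordered pairs of regular lines with non-parallel projections is $\Gamma$-invariant. For two given directions, four fifths of these pairs are disjoint. By Lemmas \ref{orbits} and \ref{S1},
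\[
\sum_{\sigma\ne\sigma'\in\F_5}\la\Xi_\sigma,\Xi_{\sigma'}\ra=20\cdot\tfrac45\cdot(-1)=-16.
\]
Since $\|\sum_{\sigma\in\F_5}\Xi_\sigma\|^2\ge0$, we conclude that $\sum_\sigma\|\Xi_\sigma\|^2\ge16$.

Now let $\pi$ run over the six nonzero linear forms in $x,y$, taken up to scalars. Then
\[
W_\pi=\frac15\sum_{\sigma\in\F_5\cup\{\infty\}}\chi(\pi(u_\sigma))\,\Xi_\sigma,\qquad
\sum_\pi\chi(\pi(u_\sigma))\chi(\pi(u_{\sigma'}))=5\delta_{\sigma\sigma'} .
\]
Proposition \ref{norton} with $f=25$ gives $\|W_\pi\|^2\le4/25$. Therefore
\[
\sum_\sigma\|\Xi_\sigma\|^2=5\sum_\pi\|W_\pi\|^2\le\frac{24}5,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
By Theorem \ref{aff}, we may assume that $|X|=625$ and that no three axes generate $X$. Then any three non-collinear points generate an affine plane over $\F_5$. A linear space with this property, whose lines have at least four points, is an affine space by Buekenhout's theorem \cite{Bu}. The lines of an affine plane over a prime field determine its affine structure. Hence $\tau_b$ is the reflection in the point $b$.
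\end{proof}

\section{Lattice VOA of an overlattice of $A_4^5$}

We use the standard notation for lattice VOAs \cite{FLM}. Identify $A_4^*/A_4$ with $\F_5$, and write $U_r=V_{A_4+r}$. The group $SU(5)$ acts on $U_r$. The top level of $U_r$ is $\bigwedge^r\C^5$ for $0\le r\le4$. Let $\zeta=\exp(2\pi\sqrt{-1}/5)$.

\subsection{Ising vectors in $V_{E_8}\otimes V_{E_8}$}

Recall that $V_{E_8}=\bigoplus_rU_r\otimes U_{2r}$. Accordingly, $SU(5)\times SU(5)$ maps to $E_8$, and
\begin{equation}\label{e8}
\mathfrak e_8=\mathfrak{sl}_5\oplus\mathfrak{sl}_5\oplus\bigoplus_{r\in\F_5^\times}{\textstyle\bigwedge^r}\C^5\otimes{\textstyle\bigwedge^{2r}}\C^5 .
\end{equation}
The centre of $SU(5)\times SU(5)$ maps onto $\la z\ra$, where $z$ acts on $U_r\otimes U_{2r}$ as $\zeta^r$.

Let $\om',\om''$ be the Virasoro elements of the two factors of $V_{E_8}\otimes V_{E_8}$, and let $\Omega\in\mathfrak e_8\otimes\mathfrak e_8$ be the Casimir tensor. The Virasoro vector of the commutant of the diagonal affine algebra of level $2$ is
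\[
e^*=\tfrac1{32}(\om'+\om''-\Omega).
\]
It is an Ising vector \cite{GKO}, and it is fixed by the diagonal $E_8$ and by the exchange of the factors. In weight one, $e^*_1$ acts as $0$ on the diagonal and as $1/16$ on the antidiagonal. So $\tau_{e^*}$ is the exchange of the factors. For $k\in E_8$,
\begin{equation}\label{trace}
\bigl(e^*\,\big|\,(k\otimes1)e^*\bigr)=2^{-10}\bigl(8+\operatorname{Tr}_{\mathfrak e_8}k\bigr).
\end{equation}

\begin{rem}\label{E8}
Let $K$ be a finite subgroup of $E_8$. By \eqref{trace}, the vectors $(k\otimes1)e^*$, $k\in K$, have the inner products of type $5A$ only if every $k\neq1$ has trace $-2$. Then $|K|$ divides $248+2=250$. So this construction gives at most $125$ vectors of $5A$-pure type.
\end{rem}

\subsection{The set of $625$ Ising vectors}

\begin{nota}
Index five copies of $A_4$ by $i\in\F_5$. Let $L$ be the overlattice of $A_4^5$ whose glue code consists of the $25$ affine functions $\phi:\F_5\to\F_5$. It is even, and its nonzero glue classes have minimal norm $4$ or $6$. Thus
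\[
V_L=\bigoplus_\phi V^\phi,\qquad V^\phi=\bigotimes_iU_{\phi(i)},\qquad (V_L)_1=\bigoplus_i\mathfrak s_i,\quad \mathfrak s_i\cong\mathfrak{sl}_5 .
\]
The group $SU(5)^5$ acts on $V_L$. Let $\om_i$ be the Virasoro element of the $i$-th copy of $U_0$.

For $j\in\F_5$, consider the functions $\phi(i)=r(i-j)$. They vanish at $j$, and so define a subVOA
\[
\bigoplus_r(U_r\otimes U_{2r})\otimes(U_{-r}\otimes U_{-2r})
\]
on the coordinates $j+1,\ j+2,\ j-1,\ j-2$. By the uniqueness of simple current extensions \cite[Proposition 5.3]{DM}, it is isomorphic to $(V_{E_8}\otimes V_{E_8})^{z\otimes z}$ by a map which is the identity on $U_0^{\otimes4}$. There are five such isomorphisms, and they differ by powers of $z\otimes1$. Let $\E_j\subset V_L$ be the set of the five resulting copies of $e^*$.
\end{nota}

For $e\in\E_j$, the involution $\tau_e$ permutes the five copies of $U_0$ by $i\mapsto2j-i$. It therefore carries the isomorphisms defining $\E_i$ to those defining $\E_{2j-i}$, up to the exchange of the two factors $V_{E_8}$. Hence
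\begin{equation}\label{perm}
\tau_e\E_i=\E_{2j-i}.
\end{equation}
This cyclic arrangement of five copies of $\sqrt2E_8$ is of the kind studied in \cite{GL}. We enlarge it by a Heisenberg group.

\begin{nota}
Let $H\cong5^{1+2}$ be the Heisenberg group of exponent $5$ in $SU(5)$. For $h\in H$ and a polynomial $p$ over $\F_5$, define elements of $SU(5)^5$ by
\[
d_h=(h)_{i\in\F_5},\qquad g_h=(h^i)_{i\in\F_5},\qquad z_p=(\zeta^{p(i)})_{i\in\F_5}.
\]
Let $Q$ be the group of automorphisms of $V_L$ generated by all $d_h$, all $g_h$ and $z_{i^3}$. Put $X_j=Q\E_j$ and $X=\bigcup_jX_j$.
\end{nota}

\begin{lem}\label{Q}
The group $Q$ is abelian, and each $d_h$ fixes $X$ pointwise. The set $X$ is closed, and every $\tau_e$, $e\in X$, inverts the permutation group induced by $Q$ on $X$.
\end{lem}

\begin{proof}
The element $z_p$ acts on $V^\phi$ as $\zeta^{\sum_ip(i)\phi(i)}$. A polynomial of degree at most $3$ sums to zero over $\F_5$. So $z_p$ acts trivially when $\deg p\le2$. The commutators of the generators of $Q$ are of this form, and hence $Q$ is abelian. The element $d_h$ fixes $\E_j$, since it acts through the diagonal $E_8$. It therefore fixes $X$.

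Let $e\in\E_j$. Conjugation by $\tau_e$ fixes $d_h$, sends $g_h$ to $d_h^{2j}g_h^{-1}$, and inverts the automorphism $z_{i^3}$. Together with \eqref{perm} and $\tau_{qe}=q\tau_eq^{-1}$, this proves the remaining assertions.
\end{proof}

\begin{lem}\label{gram}
We have $|X|=625$, and $(e|f)=3/2^9$ for distinct $e,f\in X$.
\end{lem}

\begin{proof}
Identify $e\in\E_j$ with $e^*$. Then
\[
g_he=g_hd_h^{-j}e=\bigl((h,h^2)\otimes(h^{-1},h^{-2})\bigr)e=\bigl((h^2,h^4)\otimes1\bigr)e .
\]
Since $\sum_ii^3(i-j)=-1$, the element $z_{i^3}$ acts on $e$ as $z^{-1}\otimes1$. Thus $X_j=\{(k\otimes1)e\mid k\in K\}$, where
\[
K=\{(h^2,h^4)z^s\mid h\in H,\ s\in\F_5\}
\]
is a subgroup of $E_8$ of order $125$.

A non-central element of $H$ has the five fifth roots of unity as its eigenvalues. So it has trace $-1$ on $\mathfrak{sl}_5$ and trace $0$ on $\bigwedge^r\C^5$ for $1\le r\le4$. By \eqref{e8}, the elements of $K\setminus\la z\ra$ have trace $-2$. The nontrivial powers of $z$ have trace $48-50=-2$. By \eqref{trace}, $X_j$ consists of $125$ vectors with pairwise inner product $3/2^9$.

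Next, every $e\in X_j$ has the form $\frac1{32}(\sum_{i\ne j}\om_i-\Omega_e)$, with
\[
\Omega_e\in(\mathfrak s_{j+1}\otimes\mathfrak s_{j-1})\oplus(\mathfrak s_{j+2}\otimes\mathfrak s_{j-2})\oplus\bigoplus_{r\ne0}V^{r(i-j)} .
\]
These spaces are orthogonal to all $\om_i$, and to each other for different $j$. Since $(\om_i|\om_i)=2$, vectors in different sets $X_j$ have inner product $3\cdot2/2^{10}$.
\end{proof}

\subsection{A positive definite real form}

A lattice VOA has a standard positive definite real form \cite{Mi2}. We use these forms on $V_L$ and $V_{E_8}$, and identify the copies of $U_0$ compatibly with them. The group $SU(5)^5$ is generated by exponentials of real vectors of weight one, so it preserves the real form of $V_L$.

\begin{lem}\label{real}
The set $X$ lies in the real form of $V_L$, and the subVOA generated by $X$ has zero weight one space.
\end{lem}

\begin{proof}
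Consider one of the isomorphisms defining $\E_j$. The antilinear involutions coming from $V_L$ and from $V_{E_8}\otimes V_{E_8}$ agree on $U_0^{\otimes4}$. Hence they differ by a fifth root of unity on each of the five summands. Both Hermitian forms are positive definite, so these roots equal $1$. As $e^*$ is real, so are the elements of $\E_j$ and of $X$.

By Lemma \ref{Q}, the subVOA generated by $X$ is fixed by all $d_h$. Since $H$ is irreducible on $\C^5$, it has no nonzero fixed vector in $\mathfrak{sl}_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(3)]
By Remark \ref{voa} and Lemmas \ref{Q}, \ref{gram} and \ref{real}, the vectors $e/2$, $e\in X$, form a $5A$-pure set of $625$ axes.

Choose $e\in X_0$ and $f\in X_1$, and put $\rho=\tau_e\tau_f$. On $X$, the element $\rho$ commutes with $Q$ by Lemma \ref{Q}, and it permutes the five $Q$-orbits $X_j$ cyclically. So $\rho$ and $Q$ induce a transitive abelian group on $X$, which is inverted by $\tau_e$. It follows that $X$ is affine, with Miyamoto group $5^4{:}2$. Its affine subspaces realize $5^n{:}2$ for all $n\le4$.

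Finally, let $Y$ be such a subspace, with $N=5^n$ elements. By \eqref{sum}, the vector
\[
\om_Y=\frac{128}{3N+125}\sum_{e\in Y}e
\]
satisfies $(\om_Y)_1e=2e$ for all $e\in Y$. It is the Virasoro element of the subVOA generated by $Y$. Its central charge is
\[
2(\om_Y|\om_Y)=\frac{64N}{3N+125},
\]
which equals $16/7$, $8$, $16$ and $20$ for $n=1,2,3,4$.
\end{proof}

\begin{thebibliography}{IPSS}

\bibitem[Bu]{Bu} F. Buekenhout, Une caract\'erisation des espaces affins bas\'ee sur la notion de droite, Math. Z. 111 (1969), 367--371.

\bibitem[CL]{CL} H.-Y. Chen and C. H. Lam, On Majorana representations of the group $3^2{:}2$ of $3C$-pure type and the corresponding vertex operator algebras, arXiv:1305.7306.

\bibitem[DM]{DM} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, Int. Math. Res. Not. (2004), 2989--3008.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras and the Monster, Academic Press, 1988.

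\bibitem[Gl]{Gl} G. Glauberman, Central elements in core-free groups, J. Algebra 4 (1966), 403--420.

\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, Unitary representations of the Virasoro and super-Virasoro algebras, Comm. Math. Phys. 103 (1986), 105--119.

\bibitem[Go]{Go} I. Gorshkov, Groups of generalized Moufang type and $\mathbb Z_2$-graded algebras, arXiv:2603.01988.

\bibitem[GL]{GL} R. L. Griess and C. H. Lam, $EE_8$-lattices and dihedral groups, Pure Appl. Math. Q. 7 (2011), 621--743.

\bibitem[Iv]{Iv} A. A. Ivanov, The Monster Group and Majorana Involutions, Cambridge Univ. Press, 2009.

\bibitem[IPSS]{IPSS} A. A. Ivanov, D. V. Pasechnik, \'A. Seress and S. Shpectorov, Majorana representations of the symmetric group of degree 4, J. Algebra 324 (2010), 2432--2463.

\bibitem[Kh]{Kh} E. I. Khukhro, $p$-Automorphisms of Finite $p$-Groups, Cambridge Univ. Press, 1998.

\bibitem[LYY]{LYY} C. H. Lam, H. Yamada and H. Yamauchi, McKay's observation and vertex operator algebras generated by two conformal vectors of central charge $1/2$, Int. Math. Res. Pap. (2005), 117--181.

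\bibitem[MSW]{MSW} A. Mamontov, A. Staroletov and M. Whybrow, Minimal 3-generated Majorana algebras, J. Algebra 524 (2019), 367--394.

\bibitem[Mc]{Mc} J. McInroy, 3-generated axial algebras with a minimal Miyamoto group, arXiv:2004.11773.

\bibitem[Mi1]{Mi1} M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, J. Algebra 179 (1996), 523--548.

\bibitem[Mi2]{Mi2} M. Miyamoto, A new construction of the moonshine vertex operator algebra over the real number field, Ann. of Math. 159 (2004), 535--596.

\bibitem[Sa]{Sa} S. Sakuma, 6-transposition property of $\tau$-involutions of vertex operator algebras, Int. Math. Res. Not. (2007), rnm030.

\end{thebibliography}

\end{document}
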